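\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\size}{size}

\title[Almost all $\lambda$-terms are strongly normalizing]
{A short proof that almost all $\lambda$-terms are strongly normalizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of a theorem of David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc: when variables have size $0$, asymptotically almost every closed $\lambda$-term is strongly normalizing. The proof consists of a syntactic criterion for termination and three injections, and it requires no asymptotic enumeration. It also shows that the proportion of exceptions among the terms of size $n$ is at most $4(2+\log_2 n)/n$. One more injection gives the opposite result for combinatory logic.
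\end{abstract}

\maketitle

\section{Introduction}

Termination of programs is undecidable, but one may still ask whether a \emph{typical} program terminates. For the $\lambda$-calculus, the question was answered by David, Grygiel, Kozik, Raffalli, Theyssier and Zaionc \cite{DGKRTZ}. Measure a term by its number of abstractions and applications. Then a uniformly chosen closed term of size $n$ is strongly normalizing (SN) with probability tending to $1$. The purpose of this paper is to give a simple proof of their theorem.

The proof in \cite{DGKRTZ}, the only earlier one we know, goes through a detailed description of a random term. Estimates involving Catalan and Schr\"oder numbers control its number of lambdas. A series of codings then shows that it has many head lambdas, that these bind many occurrences, and that it has no three pairwise incomparable binding lambdas. In all, eight auxiliary classes are shown to have density $1$, and the last one consists of SN terms.

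We show that this description can be dispensed with. A term which is not SN contains an application $(u\ v)$ in which both $u$ and $v$ have a binding lambda on their leftmost branch. Delete these two lambdas, and let a single new lambda at the root bind their variables. The size drops by one and very little information is lost. As a result, if $L_n$ is the number of closed terms of size $n$, at most $4L_{n-1}$ of them fail to be SN. It remains to see that $L_{n-1}/L_n$ tends to $0$, which is done by counting non-binding lambdas. The argument is self-contained, and it adds to the theorem an explicit rate of convergence.

The other two main results of \cite{DGKRTZ} say that a fixed closed term almost never occurs in a random $\lambda$-term, and that almost no combinator is SN. We include short proofs of both. They are not used in the proof for strong normalization of $\lambda$-terms.

\medskip

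Several of our ingredients come from earlier work. Innocuous terms are defined in \cite{DGKRTZ}, for terms whose binding lambdas lie on one branch. Our operations on lambdas also have counterparts there: merging two of them at the root, inserting a non-binding one, and trading non-binding ones for an application to a fresh variable. In that paper the merging is the last step, and it relies on the structure established before. The new point is that it can be applied at once to arbitrary terms, because each node above a deleted lambda and below $(u\ v)$ can be coded in two ways. Our termination criterion is proved by the reducibility method of Tait \cite{Tait}. It uses the persistently strongly normalizing terms studied by Tatsuta and Dezani-Ciancaglini \cite{TD}, and the interplay between normalizing and persistently normalizing terms which underlies the type systems of \cite{DHM,TD}.

For recurrences for $L_n$ we refer to \cite{GL}. Bounds and asymptotics for related families, with variables of size $1$, can be found in \cite{BGGJ,Bodini}. The notion of size matters: with de Bruijn indices written in unary, almost no term is SN \cite{BGLZ}. The result on combinators was extended to all Turing-complete bases in \cite{BGZ}.

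\medskip

Section~\ref{sec:lambda} contains the definitions and the termination criterion, and Section~\ref{sec:densities} fixes the notation for counting. The injections are given in Section~\ref{sec:coding}, which ends with the main result, Theorem~\ref{main}. Closed subterms and combinators are treated in Sections~\ref{sec:avoid} and~\ref{sec:cl}. We close with some remarks in Section~\ref{sec:discussion}.

\section{$\lambda$-calculus}\label{sec:lambda}

\subsection{Terms and reduction}

We use the standard notions of \cite{Bar}. Terms are generated by
\[ t ::= x \ \mid\ \lambda x.t \ \mid\ (t\ t) \]
and are identified up to renaming of bound variables. Application associates to the left. We view a term as a tree in which lambdas are unary nodes, applications are binary nodes, and each bound occurrence of a variable is a leaf with a pointer to its lambda. The \emph{leftmost branch} is the path from the root to the leftmost leaf. The lambda at the root of a subterm $\lambda x.u$ is \emph{binding} if $x$ is free in $u$, and \emph{non-binding} otherwise.

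\begin{defi}
The \emph{size} of a term is its number of inner nodes:
\[ \size(x)=0,\qquad \size(\lambda x.u)=1+\size(u),\qquad \size(u\ v)=1+\size(u)+\size(v). \]
\end{defi}

We write $t=E[u]$ to single out an occurrence of a subterm $u$ in $t$; the lambdas of the context $E$ may bind variables of $u$. The result of applying a simultaneous, capture-avoiding substitution $\sigma$ to $t$ is written $t[\sigma]$. A step of $\beta$-reduction replaces a subterm $(\lambda x.u)\,v$ by $u[x:=v]$. A term is \emph{strongly normalizing} (SN) if it has no infinite reduction. Subterms and reducts of SN terms are SN. We also need the following classical fact.

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}[\upshape(1)]
\item If $u,s_1,\dots,s_k$ are SN, then so are $\lambda x.u$ and $(x\ s_1\dots s_k)$.
\item If $v$ and $(u[x:=v]\ s_1\dots s_k)$ are SN, then so is $((\lambda x.u)\ v\ s_1\dots s_k)$.
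\end{enumerate}
\end{fact}

\begin{proof}
In (1), every reduction step takes place inside $u$ or inside one of the $s_i$. In (2), the terms $v,s_1,\dots,s_k$ are SN. So is $u$, since an infinite reduction of $u$ would give one of $u[x:=v]$. Hence an infinite reduction of $((\lambda x.u)\ v\ s_1\dots s_k)$ must at some point contract the head redex. This produces $(u'[x:=v']\ s'_1\dots s'_k)$, where primes denote reducts in zero or more steps. That term is a reduct of $(u[x:=v]\ s_1\dots s_k)$, so it is SN, a contradiction.
\end{proof}

\subsection{Innocuous and tame $\lambda$-terms}

\begin{defi}\leavevmode
\begin{enumerate}[(1)]
\item A term is \emph{innocuous} if its leftmost branch carries no binding lambda.
\item An application $(u\ v)$ is \emph{critical} if neither $u$ nor $v$ is innocuous. A term is \emph{tame} if none of its subterms is a critical application.
\item A term $t$ is \emph{persistent} if $(t\ s_1\dots s_k)$ is SN for all $k\geq0$ and all SN terms $s_1,\dots,s_k$.
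\end{enumerate}
\end{defi}

Thus $(u\ v)$ is innocuous exactly when $u$ is, and $\lambda x.u$ is innocuous exactly when $u$ is innocuous and $x$ is not free in $u$. Subterms of tame terms are tame. Persistent terms are SN, and variables are persistent by Fact~\ref{basic}(1).

\begin{prop}\label{tameSN}
Every tame term is SN.
\end{prop}

\begin{proof}
We prove the following statement by induction on the size of the tame term $t$. The proposition is the case where $\sigma$ is empty and $k=0$.
\begin{quote}
\emph{Let $\sigma$ be a substitution with persistent values and let $s_1,\dots,s_k$ be SN, with $k\ge 0$. If $t$ is innocuous, or if all the $s_i$ are persistent, then $(t[\sigma]\ s_1\dots s_k)$ is SN.}
\end{quote}
\begin{itemize}
\item If $t$ is a variable, then $t[\sigma]$ is persistent and we are done.

\item Let $t=(u\ v)$. By the induction hypothesis with no arguments, $v[\sigma]$ is SN. It suffices to apply the induction hypothesis to $u$ with the arguments $v[\sigma],s_1,\dots,s_k$. This is allowed if $u$ is innocuous. Suppose it is not. Then $t$ is not innocuous, so the $s_i$ are persistent. Moreover $v$ is innocuous, since $t$ is tame, so $v[\sigma]$ is persistent by the induction hypothesis. Thus all the arguments are persistent, as required.

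\item Let $t=\lambda x.u$, where $x$ is neither in the domain of $\sigma$ nor free in its values. If $k=0$, then $u[\sigma]$ is SN by the induction hypothesis, and Fact~\ref{basic}(1) applies. If $k\geq1$, then by Fact~\ref{basic}(2) it suffices to show that
\[ (u[\sigma][x:=s_1]\ s_2\dots s_k) \]
is SN. If $t$ is innocuous, this term is $(u[\sigma]\ s_2\dots s_k)$ with $u$ innocuous, and the induction hypothesis applies. Otherwise all the $s_i$ are persistent, and we apply the induction hypothesis to $u$, with $\sigma$ extended by $x\mapsto s_1$. \qedhere
\end{itemize}
\end{proof}

\section{Densities}\label{sec:densities}

\begin{nota}
We write $\Lambda_n$ for the finite set of closed terms of size $n$, and $L_n=\#\Lambda_n$. We have $L_n>0$ for $n\geq1$.
\end{nota}

\begin{defi}
A set $A$ of closed terms has \emph{density} $d$ if $\#(A\cap\Lambda_n)/L_n$ tends to $d$ as $n$ tends to infinity.
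\end{defi}

\section{Proofs using coding}\label{sec:coding}

All the estimates of this section are obtained in the same way. To each term of a set $A$ we assign at least $c$ distinct \emph{codes} in a finite set $B$, and we check that a code determines the term it comes from. Then $\#A\leq\#B/c$.

\subsection{The growth of $L_n$}

\begin{lem}\label{growth}
For all $n\geq2$ we have $\displaystyle \frac{L_{n-1}}{L_n}\leq\frac{2+\log_2n}{n}$.
\end{lem}

\begin{proof}
Let $h=\lceil\log_2n\rceil$. We split $\Lambda_{n-1}$ into two parts.

Suppose that $t\in\Lambda_{n-1}$ has at least $h$ non-binding lambdas. Choose any subset of them, which can be done in at least $2^h\geq n$ ways. Take a fresh variable $z$, change $\lambda y.r$ into $(z\ r)$ at each chosen lambda, and add $\lambda z$ at the root. The result lies in $\Lambda_n$. It determines $t$ and the subset, because the modified nodes are the parents of the leaves bound by the root. So there are at most $L_n/n$ such terms $t$.

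Suppose that $t\in\Lambda_{n-1}$ has fewer than $h$ non-binding lambdas. Counting leaves, $t$ has at least $n$ nodes. Insert a non-binding lambda just above any one of them, and mark it. Deleting the marked lambda gives back $t$ and the chosen node. The code is a term of $\Lambda_n$ with at most $h$ non-binding lambdas, one of which is marked, and there are at most $hL_n$ such objects. So there are at most $hL_n/n$ such terms $t$.

Altogether $L_{n-1}\leq(1+h)L_n/n$, and $h\leq1+\log_2n$.
\end{proof}

\subsection{Terms containing a critical application}

\begin{lem}\label{merge}
For all $n\geq2$, at most $4L_{n-1}$ terms of $\Lambda_n$ are not tame.
\end{lem}

\begin{proof}
Define the \emph{rank} of a non-innocuous term $u$ as the number of nodes strictly above the first binding lambda of its leftmost branch. Let $u$ have rank $a$ and let $z$ be a fresh variable. For each word $\alpha\in\{0,1\}^a$ we define a term $u^\alpha$. If $a=0$, then $\alpha$ is empty and $u=\lambda x.p$ with $x$ free in $p$; we put $u^\alpha=p[x:=z]$. If $a>0$, then $u$ is either $(r\ s)$, or $\lambda y.r$ with $y$ not free in $r$. In both cases $r$ is non-innocuous of rank $a-1$, and for $\gamma\in\{0,1\}^{a-1}$ we put
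\begin{align*}
(r\ s)^{0\gamma}&=(r^\gamma\ s), & (\lambda y.r)^{0\gamma}&=\lambda y.r^\gamma,\\
(r\ s)^{1\gamma}&=(s\ r^\gamma), & (\lambda y.r)^{1\gamma}&=(z\ r^\gamma).
\end{align*}
By induction on $a$, we have $\size(u^\alpha)=\size(u)-1$, and the free variables of $u^\alpha$ are exactly $z$ and those of $u$.

\emph{When $a$ is known, $u^\alpha$ determines $u$ and $\alpha$.} Indeed, if $a=0$ then $u=\lambda z.u^\alpha$. If $a>0$, the four clauses can be told apart. One gives an abstraction, and the other three give applications in which $z$ occurs on the left only, on the right only, or on both sides. So we can read off the clause, the term $r^\gamma$, and the term $s$ if there is one. By induction we recover $r$ and $\gamma$.

Now fix one critical application in each non-tame $t\in\Lambda_n$, and write $t=E[(u\ v)]$ accordingly. Let $N_{a,b}$ be the number of these terms for which $u$ has rank $a$ and $v$ has rank $b$. To such a term we assign, with $z$ fresh, the codes
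\[ \lambda z.E[(u^\alpha\ v^\beta)],\qquad \alpha\in\{0,1\}^a,\quad\beta\in\{0,1\}^b. \]
They are closed terms of size $n-2+1=n-1$. The variable $z$ occurs in both $u^\alpha$ and $v^\beta$, and nowhere else. Therefore the node $(u^\alpha\ v^\beta)$ can be located in the code: it is the deepest common ancestor of the leaves bound by the root. So the code determines $E$, $u^\alpha$ and $v^\beta$. For fixed $a$ and $b$, it then determines $t$, $\alpha$ and $\beta$. This proves that $2^{a+b}N_{a,b}\leq L_{n-1}$, whence
\[ \sum_{a,b\geq0}N_{a,b}\ \leq\ L_{n-1}\sum_{a,b\geq0}2^{-a-b}\ =\ 4L_{n-1}. \qedhere \]
\end{proof}

\begin{exa}
The terms $u=((\lambda x.x\,x)\ w)$ and $v=\lambda y.\lambda x.x$ have rank $1$, and
\[ u^0=((z\ z)\ w),\qquad u^1=(w\ (z\ z)),\qquad v^0=\lambda y.z,\qquad v^1=(z\ z). \]
The term $\lambda w.(u\ v)$, of size $7$, receives the four codes $\lambda z.\lambda w.(u^\alpha\ v^\beta)$, of size $6$.
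\end{exa}

\subsection{The density of strongly normalizing terms}

\begin{mainthm}\label{main}
For all $n\geq2$,
\[ \frac{\#\{t\in\Lambda_n : t\text{ is not SN}\}}{L_n}\ \leq\ \frac{4\,(2+\log_2n)}{n}. \]
In particular, the strongly normalizing closed terms have density $1$.
\end{mainthm}

\begin{proof}
By Proposition~\ref{tameSN}, a term which is not SN is not tame. By Lemma~\ref{merge}, the left-hand side is therefore at most $4L_{n-1}/L_n$. Lemma~\ref{growth} gives the bound.
\end{proof}

\section{Closed subterms of a random term}\label{sec:avoid}

The lemmas above also yield the result of \cite{DGKRTZ} on fixed subterms. Only the identity requires some work.

\begin{thm}\label{avoid}
For every closed term $t_0$, the closed terms containing $t_0$ as a subterm have density $0$.
\end{thm}

\begin{proof}
Let $m=\size(t_0)$ and $n>m$. Fix one occurrence of $t_0$ in each term of $\Lambda_n$ which contains it. The map $E[t_0]\mapsto\lambda z.E[z]$, with $z$ fresh, sends these terms injectively into $\Lambda_{n-m+1}$. If $m\geq2$, we conclude by Lemma~\ref{growth}.

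There remains the case $t_0=\lambda x.x$. A closed term is never innocuous, so a closed application is critical. By Lemmas~\ref{growth} and~\ref{merge}, we may thus restrict attention to terms which start with a lambda. In such a term, shrink the chosen occurrence of $t_0$ to a leaf and erase all pointers. This gives a unary-binary tree $T$ with $n-1$ inner nodes and a unary root. For each leaf $\ell$ of $T$, let $d_\ell\geq1$ be the number of unary nodes above it, and put
\[ w(T)=\prod_\ell d_\ell,\qquad \mu(T)=\sum_\ell\frac1{d_\ell}. \]
At most $w(T)\mu(T)$ terms give the tree $T$, since such a term is determined by the shrunken leaf and the pointers of the other leaves. Now count the closed terms of shape $T$, and those whose shape is $T$ with one more lambda at the root. Since $2^y\leq1+y$ for $0\leq y\leq1$, we get
\[ \sum_Tw(T)\leq L_{n-1},\qquad \sum_Tw(T)\,2^{\mu(T)}\leq\sum_T\prod_\ell(d_\ell+1)\leq L_n. \]
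The inequality $y\leq2^y$, at $y=\mu(T)-\log_2n$, reads $\mu(T)\leq\log_2n+2^{\mu(T)}/n$. Hence
\[ \sum_Tw(T)\mu(T)\leq L_{n-1}\log_2n+\frac{L_n}{n}, \]
which is $o(L_n)$ by Lemma~\ref{growth}.
\end{proof}

\section{Combinatory logic}\label{sec:cl}

A \emph{combinator} is built from the constants $S$, $K$, $I$ by application, and its size is its number of applications. The reduction rules, which may be applied to any subterm, are
\[ S\,u\,v\,w\ \triangleright\ u\,w\,(v\,w),\qquad K\,u\,v\ \triangleright\ u,\qquad I\,u\ \triangleright\ u. \]
Strong normalization and density are defined as before. There are $F_n=\frac{3^{n+1}}{n+1}\binom{2n}{n}$ combinators of size $n$, so that $F_{n+1}\leq12F_n$. The results of this section are obtained in \cite{DGKRTZ} from generating functions. Here too a coding is enough.

\begin{thm}\label{cl}
Let $t_0$ be a combinator of size $m$. Among the combinators of size $n$, the proportion of those which do not contain $t_0$ is at most $3\cdot12^m/(n+1)$.
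\end{thm}

\begin{proof}
Let $t$ have size $n$ and not contain $t_0$. Replace any one of its $n+1$ leaves by $t_0$, and record the label of that leaf. The new combinator has exactly one occurrence of $t_0$: a subterm disjoint from the inserted copy is a subterm of $t$, and one strictly inside or strictly containing the copy has the wrong size. So $t$ and the leaf can be recovered. The number of such $t$ is therefore at most $3F_{n+m}/(n+1)\leq3\cdot12^mF_n/(n+1)$.
\end{proof}

\begin{mainthm}\label{mainCL}
The strongly normalizing combinators have density $0$.
\end{mainthm}

\begin{proof}
Apply Theorem~\ref{cl} to $t_0=S\,I\,I\,(S\,I\,I)$. Three reduction steps lead from $t_0$ back to $t_0$, so no combinator containing it is SN.
\end{proof}

\section{Discussion}\label{sec:discussion}

The two codings explain the contrast between Theorems~\ref{main} and~\ref{mainCL}. In combinatory logic, a bounded change of size alters the number of terms by a bounded factor, and this is outweighed by the $n+1$ places where a loop can be inserted. In the $\lambda$-calculus, a loop needs two binding lambdas in disjoint subterms, and one lambda at the root can record the bindings of both. The unit of size saved in this way is worth an unbounded factor.

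Our argument does not recover the bounds on $L_n$ or the results on head lambdas and $\lambda$-width proved in \cite{DGKRTZ}. It shows that strong normalization can be proved without them. Indeed, a tame term may have any number of incomparable binding lambdas, as in $\lambda f.(f\ (\lambda x.x)\dots(\lambda x.x))$.

\subsection{Open questions}

\begin{enumerate}[(1)]
\item What is the true order of the proportion in Theorem~\ref{main}? Our bound counts all non-tame terms, including SN ones such as $(\lambda x.x)(\lambda x.x)$.
\item The codings of Section~\ref{sec:coding} use the fact that $\lambda y.r$ and $(z\ r)$ have the same size. To which of the other notions of size suggested in \cite{DGKRTZ} can they be adapted?
\end{enumerate}

\end{document}
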